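\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\res}{\operatorname{Res}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\gr}{\operatorname{gr}}

\title{\bf $C_{1}$-cofiniteness and crossed tensor categories\\ of twisted modules}
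\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a grading-restricted M\"obius vertex algebra and $G$ a group of
automorphisms of $V$ that is finite, compact, abelian or connected solvable.
We prove that intertwining operators among $C_{1}$-cofinite twisted
$V$-modules are associative and that these modules form a $G$-crossed braided
tensor category with a twist. The case $G=\{1\}$ is a theorem of Huang.
When $V$ is $C_{2}$-cofinite and of CFT type, we prove the same for every
group of automorphisms. An example shows that the statement is false when
both $V$ and $G$ are arbitrary.
\end{abstract}

\section{Introduction}

The theory of Huang, Lepowsky and Zhang \cite{HLZ} turns a category of modules
for a vertex algebra $V$ into a vertex tensor category, provided that tensor
products exist in it and that products of intertwining operators converge and
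can be re-expanded as iterates. The finiteness condition best suited to these
requirements is $C_{1}$-cofiniteness, which goes back to Nahm \cite{N}.
Huang \cite{H1} derived from it differential equations with regular singular
points, and Miyamoto \cite{Mi} showed that tensor products preserve it.
After many special cases (see, for example, \cite{CJORY}), the following
general result was obtained:

\begin{thm}[\cite{H5}]\label{huang}
For every grading-restricted M\"obius vertex algebra, intertwining operators
among $C_{1}$-cofinite grading-restricted generalized modules are associative.
These modules form a vertex tensor category, and hence a braided tensor
category with a twist.
\end{thm}

McRae and Negron \cite{MN} have since extended the braided tensor structure
to unions of $C_{1}$-cofinite modules.

Orbifold theory requires more. If $G$ is a group of automorphisms of $V$, the
category in Theorem \ref{huang} should be the neutral component of a
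$G$-crossed braided tensor category, in the sense of Turaev \cite{Tu}, made of
the $g$-twisted modules for $g\in G$. Huang conjectured this for finite $G$ and
strongly rational $V$. He also asked under what conditions this statement, and
the associativity of twisted intertwining operators, hold for infinite $G$
\cite[Section 3]{H4}. Xu \cite{X} proved the conjecture. The most general
construction known to us is due to Riesen, and passes through the fixed-point
algebra $V^{G}$ and a theorem of McRae:

\begin{thm}[\cite{R}, \cite{Mc}]\label{finite}
If $V$ is a simple $C_{2}$-cofinite vertex operator algebra of CFT type and
$G$ is finite, then the twisted $V$-modules form a $G$-crossed braided tensor
category.
\end{thm}

Twisted intertwining operators have also been studied directly. Du and Huang
\cite{DH} defined them in general, and Huang \cite{H6} studied tensor product
bifunctors for abelian groups. Tan \cite{T2} derived differential equations for
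abelian groups and proved convergence for finite abelian groups. Du \cite{Du}
derived the corresponding linear relations for finite nonabelian groups. To our
knowledge, no general convergence or associativity theorem has been proved for
infinite groups.

In this paper, we extend both theorems above. For a lower-bounded generalized
$g$-twisted module $W$, let $C_{1}(W)$ be spanned by the vectors $v_{n}w$ with
$v$ of positive weight and $\Re(n)\le -1$ (see Definition \ref{def-C1}).
Let $\cC_{g}$ be the category of such modules with $\dim W/C_{1}(W)<\infty$,
and let $\cC_{G}=\bigoplus_{g\in G}\cC_{g}$. We call $G$ {\it tame} if each
weight space $V_{(m)}$ has a $G$-invariant filtration whose successive quotients
have Hermitian inner products in which $G$ acts by scalar multiples of unitary
operators. Finite groups and abelian groups are tame. So are compact groups and
connected solvable Lie groups acting continuously. Our main result is the
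following:

\begin{thm}\label{main}
Let $V$ be a grading-restricted M\"obius vertex algebra and $G$ a group of
automorphisms of $V$. Assume one of the following:
\begin{itemize}
\item[{\rm (I)}] $G$ is tame.
\item[{\rm (II)}] $V$ is $C_{2}$-cofinite and of CFT type, that is,
$V_{(0)}=\C\one$ and $V_{(m)}=0$ for $m<0$.
\end{itemize}
Then:
\begin{enumerate}
\item The $P(z)$-tensor product of objects of $\cC_{g_{1}}$ and $\cC_{g_{2}}$
exists and lies in $\cC_{g_{1}g_{2}}$.
\item Products $\Y_{1}(w_{1},z_{1})\Y_{2}(w_{2},z_{2})$ and iterates
$\Y^{1}(\Y^{2}(w_{1},z_{1}-z_{2})w_{2},z_{2})$ of twisted intertwining operators
among objects of $\cC_{G}$ converge absolutely for $|z_{1}|>|z_{2}|>0$ and
$|z_{2}|>|z_{1}-z_{2}|>0$, respectively. On the common region, every product is
an iterate and every iterate is a product.
\item The resulting parallel transport, associativity, commutativity and unit
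isomorphisms make $\cC_{G}$ a $G$-crossed braided tensor category with a twist.
\end{enumerate}
\end{thm}

Theorem \ref{huang} is the case $G=\{1\}$, and our proof does not use it.
In Case (II) there is no condition on $G$, and the condition on the modules is
automatic. We thus remove from Theorem \ref{finite} both the finiteness of $G$
and the simplicity of $V$, and answer Huang's question for $C_{2}$-cofinite algebras:

\begin{cor}\label{C2}
Let $V$ be a $C_{2}$-cofinite vertex operator algebra of CFT type.
The grading-restricted generalized $g$-twisted $V$-modules, for all
$g\in\Aut V$, form an $\Aut V$-crossed braided tensor category with a twist,
and their intertwining operators are associative.
\end{cor}

This applies, for example, to lattice, integrable affine and triplet algebras
with their full automorphism groups. One would like to drop the alternative
(I) or (II) from Theorem \ref{main} altogether. That is not possible:

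\begin{thm}\label{counter}
Let $V$ be the affine vertex operator algebra of $\mathfrak{sl}_{2}$ at an
irrational level, and let $G=PSL_{2}(\Z)$ or $PSL_{2}(\C)$. Then intertwining
operators among objects of $\cC_{G}$ are not associative, and $\cC_{G}$ has no
monoidal structure whose tensor product represents them.
\end{thm}

We make no claim about rigidity or modular invariance. As in Theorem
\ref{huang}, the category is not asserted to be abelian in Case (I).

For infinite $G$ there is no finite branched cover on which to work, and the
singular points of the differential equations are not regular in the classical
sense: their coefficients contain arbitrary complex powers and unbounded powers
of logarithms. We work instead with Deligne's extensions \cite{De} of flat
bundles. In Case (I), $C_{1}$-cofiniteness suffices because of a vanishing
theorem, which is a form of the semistability of unitary parabolic bundles
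\cite{MS}. The reduction of matrix coefficients follows \cite{N}, \cite{H1} and
\cite{Mi}, and tensor products are built inside a dual space as in \cite{KL}
and \cite{HLZ}. The plan of sewing and factorization is that of \cite{TUY};
see also \cite{Mo}, \cite{GZ} and \cite{X}. We glue sections by a Neumann
series, as Gavrylenko and Lisovyy \cite{GL} do for isomonodromic problems.
To get convergence on the full region and to interchange sums, we use Bohr's
device of twisting a Dirichlet series by characters. These twists turn out to be
realized by automorphisms of $V$.

In Section 2 we give the definitions and prove the vanishing theorem.
Tensor products and parallel transport are constructed in Section 3.
Section 4 contains the convergence and factorization theorem. We deduce
Theorem \ref{main} and Corollary \ref{C2} in Section 5, and prove
Theorem \ref{counter} in Section 6.

\section{Twisted modules and intertwining maps}

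In this section, we describe twisted modules and intertwining maps in terms of
sections of flat bundles, and collect the facts about these bundles that we need.

Write $V=\coprod_{m\in\Z}V_{(m)}$ and $V_{+}=\coprod_{m>0}V_{(m)}$.
Automorphisms are required to commute with $L(-1)$, $L(0)$ and $L(1)$.
Through Section 5 we assume (I) or (II). Enlarging $G$ only strengthens
Theorem \ref{main}. In Case (I) we therefore fix the filtrations and inner
products, and let $G$ consist of all automorphisms that preserve the filtrations
and act on the quotients by scalar multiples of unitary operators.
In Case (II) we let $G=\Aut V$.

Write an automorphism as $g=e^{2\pi iA}$, where on each $V_{(m)}$ the
eigenvalues of $A$ have real parts in $[0,1)$. A {\it term} is a function
$x^{A+\nu}v$, where $\nu\in\Z$ and $v\in V_{(m)}$ is a generalized eigenvector
of $A$, say with eigenvalue $\alpha$. Its {\it order} is $\Re(\alpha)+\nu$ and
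its {\it degree} is $m-1-\Re(\alpha)-\nu$. A {\it local $g$-section} is a finite
sum of terms. It is multiplied by $g$ when $x$ goes once counterclockwise around $0$.

By a {\it $g$-twisted module} we mean a lower-bounded generalized one
(\cite{H2}, \cite{B}, \cite{HY}), with no chosen action of $g$. Thus
$W=\coprod_{r\in\C}W_{[r]}$ is an $\mathfrak{sl}_{2}$-module graded by the
generalized eigenvalues of $L(0)$, and their real parts, the {\it real weights},
are bounded below. For a local section $\sigma$, the series $Y(\sigma(x),x)$ has
only integral powers of $x$. The vertex operator map is determined by the
{\it modes} $Y[\sigma]=\res_{x}Y(\sigma(x),x)$, and the axioms read
\begin{equation}\label{axioms}
Y[x^{\nu}\one]=\delta_{\nu,-1},\qquad Y[\sigma'+L(-1)\sigma]=0,\qquad
[L(k),Y[\sigma]]=Y[\ell_{k}\sigma]
\end{equation}
for $k=-1,0,1$, where $\ell_{k}=\sum_{j=0}^{k+1}\binom{k+1}{j}x^{k+1-j}L(j-1)$, and
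\begin{multline}\label{jacobi}
\res_{x}\res_{y}\Big((x-y)^{k}Y(\sigma(x),x)Y(\tau(y),y)\\
-(-y+x)^{k}Y(\tau(y),y)Y(\sigma(x),x)\Big)=Y[\sigma_{(k)}\tau]
\end{multline}
for $k\in\Z$, where
$(\sigma_{(k)}\tau)(y)=\sum_{j\ge0}\frac{1}{j!}\sigma^{(j)}(y)_{k+j}\tau(y)$.
For $\sigma$ with values in $V_{(m)}$, \eqref{axioms} gives
\begin{equation}\label{scaling}
e^{-tL(0)}Y[\sigma]e^{tL(0)}=Y[e^{t(1-m)}\sigma(e^{t}x)].
\end{equation}
So the mode of a term is homogeneous and raises real weights by its degree.

We write $W_{\le R}$ for the part of real weight at most $R$, $W'$ for the graded
dual, $\overline{W}=\prod_{r}W_{[r]}$, and $\pi_{r}$ for the projection to
$W_{[r]}$. For $\gamma\in G$, the $\gamma g\gamma^{-1}$-twisted module $\gamma W$
is $W$ with modes $Y[\gamma^{-1}\sigma]$. If $V$ is a vertex operator algebra,
one also requires that automorphisms fix $\omega$ and that
$L(k)=Y[x^{k+1}\omega]$. All our constructions preserve this requirement, and it
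is in force in Corollary \ref{C2} and Theorem \ref{counter}.

\begin{defn}\label{def-C1}
{\rm For a $g$-twisted module $W$, let $C_{1}(W)$ be spanned by the vectors
$Y[\theta]w$, where $\theta$ is a term of order $\le-1$ with values in $V_{+}$.
The objects of $\cC_{g}$ are the $g$-twisted modules with $\dim W/C_{1}(W)<\infty$.}
\end{defn}

\begin{rema}
{\rm For $g=1$ this is the usual notion, by the $L(-1)$-derivative property.
One could also admit terms of order in $(-1,0)$; compare \cite{T2}. Tensor
products would then fail to exist in general. The $(-1)$-twisted Fock module $T$
of the Heisenberg algebra would be cofinite, but $T\otimes T$ has a nonzero
intertwining map to every Fock module.}
\end{rema}

In Case (I) put $U=V_{+}$. In Case (II) put $U=\coprod_{0<m\le m_{0}}V_{(m)}$,
where $m_{0}$ is chosen so that $V=\C\one+U+C_{2}(V)$. For $d\ge1$, let $C^{d}(W)$
be spanned by the $Y[\theta]w$ with $\theta$ a term of order $\le-d$ with values in $U$.
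Part 2 of the next result is close to a theorem of Tan \cite{T1}, and its proof
adapts the filtration argument of \cite{A}.

\begin{prop}\label{cofinite}
\begin{enumerate}
\item An object $W$ of $\cC_{g}$ is finitely generated, and $\dim W_{\le R}<\infty$
for all $R$.
\item In Case {\rm (II)}, $\dim W/C^{d}(W)<\infty$ for every $d$ and every finitely
generated $g$-twisted module $W$.
\item If in Case {\rm (II)} $V$ is a vertex operator algebra, then $\cC_{g}$ consists
of all grading-restricted $g$-twisted modules.
\end{enumerate}
\end{prop}
\begin{proof}
1. Write $W=M+C_{1}(W)$ with $M$ graded and finite-dimensional. A term of order
$\le-1$ with values in $V_{(m)}$ has degree $\ge m$. So $W_{\le R}$ is spanned by
$M_{\le R}$ and the images of $W_{\le R-1}$ under finitely many modes. Use induction.

2. Let $M$ be a finite-dimensional generating subspace. Let $F_{p}W$ be spanned by
the $Y[\sigma^{1}]\cdots Y[\sigma^{l}]w$ with $w\in M$, where $\sigma^{j}$ has values
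in $V_{(m_{j})}$ and $\sum m_{j}\le p$. By \eqref{jacobi} with $k=0$, the symbols
of the modes generate a commutative algebra $B$ of operators on $\gr W=BM$.
For each $m$, the symbols of terms of large order kill $M$ and so are zero.
Let $\bar{Y}(v,x)$ be the symbol of $Y(v,x)$. By \eqref{axioms} and by
\eqref{jacobi} with $k=-1$,
$$\bar{Y}(L(-1)v,x)=0,\qquad \bar{Y}(u_{-1}v,x)=\bar{Y}(u,x)\bar{Y}(v,x).$$
Thus $\bar{Y}$ factors through the finite-dimensional graded algebra $V/C_{2}(V)$.
Hence $B$ is generated by the symbols of terms with values in $U$, and
$\bar{Y}(u,x)$ is nilpotent for $u\in U$. Looking at a leading coefficient modulo
the nilradical of $B$, we see that all coefficients of $\bar{Y}(u,x)$ are nilpotent.
Let $J$ be the ideal generated by the symbols of $U$-valued terms of order $\le-d$.
Then $B/J$ is generated by finitely many nilpotent elements, so $\gr W/J\gr W$ is
finite-dimensional. Lifts of a basis of it span $W/C^{d}(W)$.

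3. Let $S$ be the set of weights that have minimal real part in some nonzero object
of $\cC_{g}$. Suppose that $S$ is infinite, and choose corresponding eigenvectors
$w_{j}\in W_{j}$ of $L(0)$ with distinct eigenvalues. The vector $w=(w_{j})$ generates
a weak twisted module $W\subset\prod_{j}W_{j}$, and the vectors $L(0)^{k}w$ are
linearly independent modulo $C^{1}(W)$. This contradicts Part 2, whose proof did
not use the grading of $W$. So $S$ is finite.

By Part 2, every nonzero $g$-twisted module contains a nonzero object of $\cC_{g}$,
and hence has a weight in $S$. Applying this to a quotient, we see that every
$g$-twisted module $W$ is generated by $\coprod_{r\in S}W_{[r]}$. If $W$ is
grading-restricted, this space is finite-dimensional, and Part 2 applies.
\end{proof}

A {\it configuration} $\bz$ consists of distinct points $z_{1},\dots,z_{n}\in\C$,
a principal $G$-bundle on their complement (with $G$ discrete), and trivializations
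of it along short segments $(z_{i},z_{i}+\epsilon)$ and along a ray $(1/\epsilon,\infty)$.
In these trivializations, a holomorphic section $\sigma$ of the associated flat
bundle with fiber $V_{(m)}$ is multiplied by elements $g_{i},g_{\infty}\in G$ on going
counterclockwise around $z_{i}$ and along a large circle. So it has expansions
$\sigma_{i}$ in $x-z_{i}$ and $\sigma_{\infty}$ in $x$, which are series of terms.
A {\it section} of $\bz$ is a finite sum of such $\sigma$, for various $m$, whose orders
are bounded below at each $z_{i}$ and bounded above at $\infty$.

Let $W_{i}$ be $g_{i}$-twisted and $W=W_{1}\otimes\cdots\otimes W_{n}$. For $w\in W$ and
$k=-1,0,1$, put
$$\sigma\cdot w=\sum_{i}Y[\sigma_{i}]_{i}\,w,\qquad
\cL(k)=\sum_{i}\sum_{j=0}^{k+1}\binom{k+1}{j}z_{i}^{k+1-j}L(j-1)_{i},$$
where an outer subscript $i$ means that the operator acts on $W_{i}$.

\begin{defn}
{\rm Let $N$ be a $g_{\infty}$-twisted module. The space
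$\cI_{\bz}(W_{1},\dots,W_{n};N)$ of {\it intertwining maps} consists of the linear
maps $\phi:W\to\overline{N}$ such that
\begin{equation}\label{ward}
Y[\sigma_{\infty}]\phi(w)=\phi(\sigma\cdot w),\qquad L(k)\phi(w)=\phi(\cL(k)w)
\end{equation}
for all sections $\sigma$ and $k=-1,0,1$.}
\end{defn}

\begin{rema}\label{duality}
{\rm For $G=\{1\}$ and the points $(z,0)$, these are the $P(z)$-intertwining maps of
\cite{HLZ}. In general, by the residue theorem and Serre duality, the first identity
in \eqref{ward} says that the series $\langle w_{0}',Y(v,x)\phi(w)\rangle$ and
$\langle w_{0}',\phi(Y(v,x-z_{i})_{i}w)\rangle$ are expansions of one multivalued
function. Up to the choice of branch cuts, this is the duality axiom of \cite{DH}.

The further axiom of \cite{DH} on several vertex operators follows from it.
After multiplication by powers of the $x_{a}-x_{b}$, the vertex operators in
$\langle w_{0}',Y(v_{1},x_{1})\cdots Y(v_{k},x_{k})\phi(w)\rangle$ commute. Moving each of
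them to the far right and to the far left bounds the singularities in its variable.
So the series is a finite sum of products of functions of one variable with regular
singular points.}
\end{rema}

For integers $a_{1},\dots,a_{n},b$, let $\cF_{m}(a_{1},\dots,a_{n};b)$ be the sheaf on
$\mathbb{P}^{1}$ of holomorphic sections with fiber $V_{(m)}$ whose terms have order
$>a_{i}$ at $z_{i}$ and order $\le b$ at $\infty$. It is a vector bundle. If we put
$\cF_{m}=\cF_{m}(-1,\dots,-1;-1)$, then
\begin{equation}\label{twist}
\cF_{m}(a_{1},\dots,a_{n};b)\cong\cF_{m}\otimes\cO\Big(b+1-\sum_{i}(a_{i}+1)\Big).
\end{equation}
The terms violating the bounds form the {\it polar part} of a section. If $H^{1}$ of
the bundle vanishes, then every finite polar part is realized by a section. For fixed
$m$, $H^{1}$ vanishes as soon as one of the bounds is weak enough. We can therefore
prescribe the expansions of a section, to any finite order, at all but one of
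$z_{1},\dots,z_{n},\infty$.

\begin{prop}\label{vanishing}
If $G$ is tame, then $H^{1}(\mathbb{P}^{1},\cF_{m})=0$ for every configuration and every $m$.
\end{prop}
\begin{proof}
The logarithm of a local monodromy is a polynomial in it on $V_{(m)}$. So an invariant
filtration of $V_{(m)}$ induces a filtration of $\cF_{m}$, and we may replace $V_{(m)}$ by
a quotient $E$ on which $G$ acts by scalar multiples of unitary operators. The local
monodromies are then semisimple.

By Serre duality, we must show that $f=0$ if $f$ is a holomorphic section of the dual flat
bundle such that $\langle f,\sigma\rangle dx$ is regular for all local sections $\sigma$ of
the bundle. The bundle has frames consisting of terms of order in $(-1,0]$ at $z_{i}$, and
in $(-2,-1]$ at $\infty$. So the exponents of $f$ have real part $\ge0$ at $z_{i}$ and $<0$
at $\infty$. Multiply $f$ by $\prod_{j}(x-z_{j})^{ic_{j}}$, with real $c_{j}$ chosen to make the
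monodromy unitary. This does not change the real parts of the exponents. Now $\|f\|^{2}$
is single-valued and subharmonic, is bounded near each $z_{i}$, and tends to $0$ at $\infty$.
Hence $f=0$.
\end{proof}

We call $d\ge1$ a {\it depth} for $\bz$ if $H^{1}(\cF_{m}\otimes\cO(d-1))=0$ whenever
$V_{(m)}\subset U$. In Case (I) we always take $d=1$, as Proposition \ref{vanishing} allows.
In Case (II) every large $d$ is a depth, since $\dim U<\infty$. In both cases, $C^{d}(W)$ has
finite codimension for every object $W$ of $\cC_{G}$.

A small motion of the points lifts uniquely to a motion of the configuration that keeps
$g_{1},\dots,g_{\infty}$ fixed. We also need to vary the monodromy. A {\it family} of
configurations is obtained, locally in the parameter, from a single one by moving the
points continuously and by regluing along finitely many disjoint circles. The regluing is by
elements of $G$ that commute with the monodromy along the circles and depend continuously on
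the parameter on each $V_{(m)}$. A family of intertwining maps has fixed modules and continuous
matrix coefficients. We use two standard facts about the bundles \eqref{twist}.

\begin{itemize}
\item[(F1)] The vanishing of $H^{1}$ is an open condition in a family. Where it holds, solutions
of Cousin problems can be chosen locally to be continuous in the parameter and holomorphic
in the points. In particular, a compact family has a common depth.
\item[(F2)] Let the points move holomorphically over a Stein manifold. Every section at one
parameter value extends to a holomorphic family of sections. If $H^{1}=0$ everywhere, then
prescribed polar parts are realized by holomorphic families.
\end{itemize}

For (F1), cut the sphere along the given circles and along small circles around the $z_{i}$.
Then only the transition matrices vary. The map sending sections on the pieces to their jumps
is a surjection of Banach spaces with finite-dimensional kernel, and its bounded right inverse
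can be perturbed by a Neumann series. Fact (F2) follows from Grauert's direct image theorem and
Cartan's Theorems A and B.

\section{$C_{1}$-cofiniteness and tensor products}

In this section, we construct the tensor product attached to a configuration and the parallel
transport of intertwining maps.

Fix a configuration $\bz$, a depth $d$, and objects $W_{i}$ of $\cC_{g_{i}}$. Let $M_{i}$ be a graded
complement of $C^{d}(W_{i})$ in $W_{i}$. Put $W=\bigotimes W_{i}$ and $M=\bigotimes M_{i}$. Let $\fC$ be
the space of $U$-valued sections whose terms at $\infty$ have order $\le-1$.

\begin{prop}\label{reduction}
$W=M+\fC\cdot W$.
\end{prop}
\begin{proof}
The real weights of $W$ form a discrete set that is bounded below, and we use induction on them.
It suffices to treat a tensor $w$ of homogeneous vectors in which some factor is $Y[\theta]w_{i}$,
where $\theta$ is a term of order $\le-d$ with values in $V_{(m)}\subset U$. Let $\tilde{w}$ be obtained
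by replacing this factor by $w_{i}$. Choose a section $\sigma$ whose polar part relative to
$\cF_{m}(-d,\dots,-d;-1)$ is $\theta$ at $z_{i}$. Then $\sigma\in\fC$. All other terms of $\sigma$ at the
finite points have smaller degree than $\theta$. So $\tilde{w}$ and all components of
$\sigma\cdot\tilde{w}-w$ have smaller real weight than $w$.
\end{proof}

\begin{thm}\label{tensor}
There are an object $P$ of $\cC_{g_{\infty}}$ and $\iota\in\cI_{\bz}(W_{1},\dots,W_{n};P)$ such that
composition with $\iota$ is a bijection
$$\Hom(P,N)\to\cI_{\bz}(W_{1},\dots,W_{n};N)$$
for every $g_{\infty}$-twisted module $N$. The vectors $\pi_{r}\iota(w)$ span $P$, and
$\dim P/C_{1}(P)\le\dim M$.
\end{thm}

In Case (I) the last assertion is Nahm's inequality, now for twisted modules.

\begin{proof}
Let the degree of a section $\sigma$ be the least degree of a term of $\sigma_{\infty}$. For $R>0$, let
$W^{R}$ be spanned by the vectors $\sigma^{1}\cdots\sigma^{l}\cdot w$ with $\sum\deg\sigma^{j}\ge R$. Put
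$$\Lambda=\bigcup_{R>0}(W^{R})^{\perp}\subset W^{*}.$$
Sections in $\fC$ have degree $\ge1$, and those of degree $\ge R$ have finite codimension in $\fC$.
Iterating Proposition \ref{reduction}, we find that $W/W^{R}$ is finite-dimensional.

Sections act on $\Lambda$ on the right by $(\lambda\sigma)(w)=\lambda(\sigma\cdot w)$. We have
$[\cL(k),\sigma\cdot{}]=(\ell_{k}\sigma)\cdot{}$ and $\deg\ell_{k}\sigma\ge\deg\sigma-k$. So the $\cL(k)$
also act on $\Lambda$, and $\cL(0)$ preserves each $(W^{R})^{\perp}$. Hence
$\Lambda=\coprod_{r}\Lambda_{[r]}$ is graded by the generalized eigenvalues of $\cL(0)$.

Each $\lambda\in\Lambda$ is killed by sections of large degree. For a local $g_{\infty}$-section $\theta$
we may thus define $\lambda Y[\theta]=\lambda\sigma$, where $\sigma_{\infty}$ agrees with $\theta$ up to
large degree. The relations \eqref{axioms} hold for this right action, with $\cL(k)$ in the role of
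$L(k)$, because they hold on each $W_{i}$. For the first of them we use the residue theorem.

We next prove \eqref{jacobi}. Every summand in it has degree at least $\deg\sigma+\deg\tau-k$, so it
suffices to take $\sigma$ and $\tau$ to be sections of $\bz$. Fix $\lambda$ and $w$, and put
$f(x)=\prod_{i}(x-z_{i})$. Let $p(x,y)=(x-y)^{k}$ if $k\ge0$, and let
$$p(x,y)=(x-y)^{k}\big(1-f(y)^{K}f(x)^{-K}\big)^{-k}$$
with $K$ large if $k<0$. Then $p$ is a finite sum $\sum_{s}a_{s}(x)b_{s}(y)$ with
$a_{s}\in\C[x,f(x)^{-1}]$ and $b_{s}\in\C[y]$. The difference $(x-y)^{k}-p$ is $O(x^{-K})$ as $x\to\infty$.
So the first half of the left side of \eqref{jacobi}, applied to $\lambda$, is
$\sum_{s}\lambda(a_{s}\sigma)(b_{s}\tau)$. The difference is also divisible by $f(y)^{K}$. So the value of this
functional at $w$ is the value of $\lambda$ at
$$\sum_{i,j}\res_{x=z_{i}}\res_{y=z_{j}}(x-y)^{k}\,
Y(\sigma(x),x-z_{i})_{i}\,Y(\tau(y),y-z_{j})_{j}\,w,$$
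where $(x-y)^{k}$ is expanded in nonnegative powers of $y-z_{j}$. The second half is treated in the same
way, with $x$ and $y$ interchanged. In the difference of the two halves, the summands with $i\ne j$ cancel.
Those with $i=j$ add up to $(\sigma_{(k)}\tau)\cdot w$, by \eqref{jacobi} for the $W_{i}$. This proves
\eqref{jacobi} on $\Lambda$.

Take $0\ne\lambda\in\Lambda_{[r]}$, and apply modes of $U$-valued terms of order $\le-1$ for as long as the
result is nonzero. Each step lowers the real weight by at least $1$. The process stops, since $\lambda$
kills some $W^{R}$, and it stops at a homogeneous element of the finite-dimensional space
$(\fC\cdot W)^{\perp}$. So the real weights of $\Lambda$ are bounded below, say by $r_{0}$. It follows that
$\Lambda_{[r]}$ kills $W^{R}$ for $R>\Re(r)-r_{0}$, and hence that each $\Lambda_{\le R}$ is finite-dimensional.

The graded dual $P$ of $\Lambda$ is therefore a $g_{\infty}$-twisted module. The formula
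$\langle\lambda,\iota(w)\rangle=\lambda(w)$ defines an intertwining map whose components span $P$. Since
$C_{1}(P)^{\perp}\subset(\fC\cdot W)^{\perp}$, we have $\dim P/C_{1}(P)\le\dim M$.

Finally, let $\phi$ be an intertwining map to $N$. Since $N$ is lower bounded, $\pi_{r}\phi$ kills some
$W^{R}$ and so has finite-dimensional image. By \eqref{ward} these images span a submodule, so we may assume
that $N$ is grading-restricted. The map $w_{0}'\mapsto\langle w_{0}',\phi(\cdot)\rangle$ sends $N'$ to $\Lambda$
and respects the actions. Its transpose is the required map $P\to N$. It is unique because the components
of $\iota$ span $P$.
\end{proof}

From now on all modules are objects of $\cC_{G}$. By Theorem \ref{tensor}, nothing is lost by imposing this
on the target of an intertwining map.

\begin{prop}\label{transport}
Along any path of configurations obtained by moving the points, an intertwining map extends uniquely to
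a holomorphic family of intertwining maps $\phi_{z}$ satisfying
$\partial\phi_{z}(w)/\partial z_{i}=\phi_{z}(L(-1)_{i}w)$.
\end{prop}
\begin{proof}
Let $\phi$ be given at $z^{0}$. Take a polydisc $\Omega$ centered at $z^{0}$ on whose closure the points stay
distinct, and a depth for this closure. The only candidate is the formal series
$$\phi_{z}(w)=\phi\big(e^{\sum_{i}(z_{i}-z_{i}^{0})L(-1)_{i}}w\big).$$
Put $\nabla_{i}=\partial/\partial z_{i}+L(-1)_{i}$. If $\sigma$ is a holomorphic family of sections, then so is
$\partial\sigma/\partial z_{i}$, and
$$[\nabla_{i},\sigma\cdot{}]=(\partial\sigma/\partial z_{i})\cdot{},\qquad[\nabla_{i},\cL(k)]=0.$$
So all derivatives at $z^{0}$ of the two sides of \eqref{ward} agree, that is, \eqref{ward} holds formally.

By (F2), the sections in the proof of Proposition \ref{reduction} can be chosen holomorphically on $\Omega$.
Their modes at $\infty$ preserve $N'_{\le R}$. So each $\langle w_{0}',\phi_{z}(w)\rangle$ with
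$w_{0}'\in N'_{\le R}$ is a linear combination, with coefficients holomorphic on $\Omega$, of the finitely many
such series with $w_{0}'$ and $w$ in bases of $N'_{\le R}$ and $M$. These finitely many series satisfy a
first-order linear system with holomorphic coefficients on $\Omega$. Hence all the series converge on $\Omega$.
By (F2) again, the sum satisfies \eqref{ward} for every section at every point of $\Omega$.
\end{proof}

This {\it parallel transport} depends only on the homotopy class of the path. By \eqref{ward}, translations
and dilations act by
\begin{equation}\label{affine}
\phi_{\bz+a}=e^{aL(-1)}\phi_{\bz},\qquad\phi_{e^{t}\bz}=e^{tL(0)}\phi_{\bz}\,e^{-tL(0)},
\end{equation}
where $L(0)$ acts on $W$ as $\sum_{i}L(0)_{i}$.

\section{Convergence and factorization}

In this section, we prove that intertwining maps can be composed, and that every intertwining map factors
through the tensor product of any cluster of its inputs.

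Let $\bz$ be a configuration with $n\ge2$ points, and let $h$ be its monodromy at one of them, $z_{c}$. Let $\by$
be a configuration with points $y_{1},\dots,y_{l}$ and monodromy $h$ at $\infty$. Assume that
\begin{equation}\label{region}
\max_{j}|y_{j}|<\min_{i\ne c}|z_{i}-z_{c}|.
\end{equation}
The chosen trivializations identify the two bundles on an annulus around $z_{c}$. This gives a configuration
$\bz\circ\by$ in which $z_{c}$ is replaced by the points $z_{c}+y_{j}$. For
$$\psi\in\cI_{\bz}(W_{1},\dots,W_{c-1},Q,W_{c+1},\dots,W_{n};N),\qquad\kappa\in\cI_{\by}(X_{1},\dots,X_{l};Q)$$
and $w\in X=\bigotimes X_{j}$, put
\begin{equation}\label{composition}
(\psi\circ\kappa)(\cdots\otimes w\otimes\cdots)=\sum_{r}\psi(\cdots\otimes\pi_{r}\kappa(w)\otimes\cdots).
\end{equation}

\begin{thm}\label{gluing}
\begin{enumerate}
\item The matrix coefficients of \eqref{composition} converge absolutely, and uniformly in compact families
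satisfying \eqref{region}. The sum is an intertwining map for $\bz\circ\by$, and composition commutes with
parallel transport.
\item If $(Q,\kappa)$ is the tensor product $(P,\iota)$ for $\by$, then $\psi\mapsto\psi\circ\iota$ is a bijection
onto the space of intertwining maps to $N$ for $\bz\circ\by$.
\item Let $\kappa'$ be a third intertwining map, whose points are close enough to $0$. If it is inserted at a point of
$\by$, then $(\psi\circ\kappa)\circ\kappa'=\psi\circ(\kappa\circ\kappa')$. If it is inserted at a point of $\bz$ other
than $z_{c}$, then $(\psi\circ\kappa)\circ\kappa'=(\psi\circ\kappa')\circ\kappa$.
\end{enumerate}
\end{thm}

By \eqref{affine} we may assume that $z_{c}=0$ and $|y_{j}|<1<|z_{i}|$ for $i\ne c$. We shall study $\bz\circ q\by$ for
$0<q\le1$. We write $h=e^{2\pi iA}$ and $t=\log q$.

We first introduce the class of series that will occur. A {\it series} is a formal sum
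$f=\sum f_{r,k}q^{r}(\log q)^{k}$, with coefficients in a Banach space, that has finitely many nonzero terms with
$\Re(r)\le R$ for each $R$. Let $\val f$ be the least $\Re(r)$ that occurs. We call $f$ {\it convergent} if the
following two conditions hold:
\begin{itemize}
\item The exponents $r$ lie in finitely many translates of a semigroup generated by finitely many numbers with
positive real part.
\item For some $C$, the nonzero terms satisfy $k\le C(|\Re(r)|+1)$ and $\|f_{r,k}\|\le C^{|\Re(r)|+1}$.
\end{itemize}
We call $f$ {\it small} if it is convergent and $\val f>0$.

The number of exponents with $\Re(r)\le R$ then grows polynomially in $R$. So, given the conditions on $r$ and $k$,
the bound on the coefficients is equivalent to the finiteness, for all small $\rho>0$, of the submultiplicative norm
$$\|f\|_{\rho}=\sum\|f_{r,k}\|\,\rho^{\Re(r)}|\log\rho|^{k}.$$
If $f$ is small, then $\|f\|_{\rho}\to0$ as $\rho\to0$. Hence convergent series are closed under sums and products,
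and $(1-f)^{-1}$ is convergent when $f$ is small. A convergent series defines an analytic function for small $q>0$.
This function determines the series, because a nonzero sum of the terms with $\Re(r)=s$ is not $o(q^{s})$.

\begin{prop}\label{ode}
Let $A_{0}$ be a constant matrix and $B$ a small matrix. Every series solution of
$$q\frac{dF}{dq}=(A_{0}+B)F$$
is convergent, and every analytic solution for small $q>0$ is the sum of a series solution. The bounds on $F$ depend only
on those for $A_{0}$, for $B$, and for the terms of $F$ with $\Re(r)<R_{0}=2\|A_{0}\|+2$.
\end{prop}
\begin{proof}
Write $F=\sum q^{r}F_{r}(t)$ and $B=\sum q^{s}B_{s}(t)$ with polynomials $F_{r}$ and $B_{s}$. The equation is
$$(r+d/dt-A_{0})F_{r}=\sum_{s}B_{s}F_{r-s}.$$
On vector-valued polynomials, the operator on the left is onto, and its kernel has dimension equal to the algebraic
multiplicity of $r$ as an eigenvalue of $A_{0}$. So the series solutions form a space whose dimension is the size of $A_{0}$.

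For $\Re(r)\ge R_{0}$ the operator is bijective and preserves degrees. Since $\deg B_{s}\le C\Re(s)$ for some $C$, the exponents
and degrees of $F$ satisfy the required conditions. Give polynomials $\sum p_{k}t^{k}$ the norm $\sum\|p_{k}\||\log\rho|^{k}$.
For small $\rho$ and all $\Re(r)\ge R_{0}$, the operator $d/dt$ has norm at most $\Re(r)/2$ on polynomials of degree at most
$\deg F_{r}$. So $(r+d/dt-A_{0})^{-1}$ has norm at most $1$ on them. If also $\|B\|_{\rho}\le1/2$, then the norm of every partial
sum of $F$ is at most twice the norm of its part with $\Re(r)<R_{0}$. Thus $F$ is convergent.

The sums of a basis of series solutions are linearly independent, so they span the analytic solutions.
\end{proof}

We next glue sections. Fix $m$. Let $\cF^{\rm out}$ be the bundle \eqref{twist} for $\bz$ with the bound $m-1$ at $0$ and at
$\infty$, and the bound $-d$ at the other points. Let $\cF^{\rm in}$ be the bundle for $\by$ with the bound $m-1$ at $\infty$ and
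the bound $-d$ at the $y_{j}$. Since $n\ge2$, we can choose $d$ so that both have $H^{1}=0$. If $V_{(m)}\subset U$, then by
\eqref{twist} any common depth for $\bz$ and $\by$ will do.

Let $\cH$ be the Banach space of series $\sum_{\nu\in\Z}x^{A+\nu}v_{\nu}$ with $v_{\nu}\in V_{(m)}$ and $\sum\|v_{\nu}\|<\infty$.
Write $\cH=\cH_{+}\oplus\cH_{-}$, where $\cH_{+}$ contains the terms of order $>m-1$ and $\cH_{-}$ those of order $\le m-1$. For a
section $\sigma$ or $\tau$ of $\bz$ or $\by$, let $\sigma_{\pm}$ and $\tau_{\pm}$ be the components of its expansion on the unit circle.

The vanishing of $H^{1}$ solves the Cousin problem across the unit circle. We obtain bounded linear operators $S^{\rm out}$ and
$S^{\rm in}$ with the following properties. For $a\in\cH_{-}$, $S^{\rm out}a$ is a holomorphic section of $\cF^{\rm out}$ on
$1<|x|\le\infty$ with boundary value $a+T_{+}a$, where $T_{+}a\in\cH_{+}$. For $b\in\cH_{+}$, $S^{\rm in}b$ is a holomorphic section of
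$\cF^{\rm in}$ on $|y|<1$ with boundary value $b+T_{-}b$, where $T_{-}b\in\cH_{-}$. By (F1), these operators can be chosen locally bounded
in a family. Finally, put
$$(D_{+}b)(y)=q^{1-m}b(qy)\quad(b\in\cH_{+}),\qquad(D_{-}a)(x)=q^{m-1}a(x/q)\quad(a\in\cH_{-}).$$
These are convergent operator-valued series with $\val D_{+}>0$ and $\val D_{-}\ge0$.

\begin{prop}\label{sections}
\begin{enumerate}
\item Let $\sigma_{0}$ and $\tau_{0}$ be finite linear combinations of $V_{(m)}$-valued sections of $\bz$ and $\by$, with coefficients
$q^{r}(\log q)^{k}$. Define their mismatch $\varepsilon=(\varepsilon_{+},\varepsilon_{-})$ by
$$\varepsilon_{+}=D_{+}\sigma_{0+}-\tau_{0+},\qquad\varepsilon_{-}=D_{-}\tau_{0-}-\sigma_{0-}.$$
There are convergent series $a$ and $b$, of valuation at least $\val\varepsilon$, such that
$\sigma=\sigma_{0}+S^{\rm out}a$ and $\tau=\tau_{0}+S^{\rm in}b$ satisfy
\begin{equation}\label{match}
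\tau(y)=q^{1-m}\sigma(qy).
\end{equation}
The coefficients of $\sigma$ and $\tau$ are sections of $\bz$ and $\by$. For small $q$, their sums form a section of $\bz\circ q\by$.
\item For small $q$, the $V_{(m)}$-valued sections of $\bz\circ q\by$ with given bounds on their poles all arise in this way from a
finite-dimensional space of constant pairs $(\sigma_{0},\tau_{0})$.
\item The configurations $\bz\circ q\by$, $0<q\le1$, have a common depth, also when $\bz$ and $\by$ vary in compact families.
\end{enumerate}
\end{prop}
\begin{proof}
Separating the components in $\cH_{\pm}$, we find that \eqref{match} is equivalent to
\begin{equation}\label{system}
a=\varepsilon_{-}+D_{-}T_{-}b,\qquad b=\varepsilon_{+}+D_{+}T_{+}a.
\end{equation}
The series $D_{-}T_{-}D_{+}T_{+}$ is small. So \eqref{system} has a unique solution, both as a series and for each small $q$, and its
valuation is at least $\val\varepsilon$. In the range of $D_{\pm}$ each power of $q$ occurs with only finitely many terms. So each
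coefficient of $a$ or $b$ is a finite sum of terms, and its image under $S^{\rm out}$ or $S^{\rm in}$ is a section. For small $q$,
\eqref{system} shows that $\sigma$ extends to $|x|>q$ and $\tau$ to $|y|<1/q$, and that they match there. This proves Part 1.

Given a section $(\sigma,\tau)$ of $\bz\circ q\by$, put $a=\sigma_{-}$, $b=\tau_{+}$, $\sigma_{0}=\sigma-S^{\rm out}a$ and
$\tau_{0}=\tau-S^{\rm in}b$. Then $\sigma_{0}$ and $\tau_{0}$ are sections of $\bz$ and $\by$ with bounded poles, and $(a,b)$ solves
\eqref{system}. This proves Part 2.

Part 3 is trivial in Case (I). In Case (II), note that the corrections $S^{\rm out}a$ and $S^{\rm in}b$ do not change polar parts. So once
$q$ is small enough for \eqref{system} to be solvable, arbitrary polar parts can be prescribed on $\bz\circ q\by$. Hence its bundle with
bounds $(-d,\dots,-d;m-1)$ has $H^{1}=0$. Only finitely many $m$ are involved, so \eqref{twist} gives a common depth for small $q$. The
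remaining $q$ form a compact set.
\end{proof}

Put $O=N'\otimes\bigotimes_{i\ne c}W_{i}$ and $O_{R}=N'_{\le R}\otimes\bigotimes_{i\ne c}W_{i}$. For $o=w_{0}'\otimes u\in O$ and a section
$\sigma$ of $\bz$, put
$$o\cdot\sigma=w_{0}'Y[\sigma_{\infty}]\otimes u-w_{0}'\otimes\sum_{i\ne c}Y[\sigma_{i}]_{i}\,u,$$
and define $o\cdot L(k)$ in the same way from the second identity in \eqref{ward}. We regard $\psi$ as a bilinear form on $O\times Q$.
Then \eqref{ward} says that
\begin{equation}\label{outer}
\psi(o\cdot\sigma,\xi)=\psi(o,Y[\sigma_{c}]\xi),\qquad\psi(o\cdot L(k),\xi)=\psi(o,L(k)\xi).
\end{equation}
For $o\in O$ and $w\in X$ we consider two kinds of expressions $\Phi(o,w)$:
\begin{itemize}
\item[(a)] the function $\phi_{q}(o,q^{L(0)}w)$, where $\phi_{q}$ is the transport to $\bz\circ q\by$ of an intertwining map $\phi$ for $\bz\circ\by$;
\item[(b)] the series $\sum_{r}\psi(o,q^{L(0)}\pi_{r}\kappa(w))$.
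\end{itemize}
In both cases,
\begin{gather}
q\frac{d}{dq}\Phi(o,w)=\Phi(o,\cL(0)w),\qquad\Phi(o\cdot L(k),w)=q^{k}\Phi(o,\cL(k)w),\label{phi1}\\
\Phi(o\cdot\sigma,w)=\Phi(o,\tau\cdot w),\label{phi2}
\end{gather}
where $\cL(k)$ refers to $\by$ and $(\sigma,\tau)$ is as in Proposition \ref{sections}. In case (a), this follows from \eqref{ward},
\eqref{scaling} and Proposition \ref{transport}. In case (b), apply \eqref{outer} and \eqref{ward} to each coefficient. The two sides of
\eqref{phi2} become $\psi(o,Y[\sigma_{c}]q^{L(0)}\kappa(w))$ and $\psi(o,q^{L(0)}Y[\tau_{\infty}]\kappa(w))$, which are equal by \eqref{scaling}
and \eqref{match}. Since $Q$ is lower bounded, only finitely many summands contribute to each power of $q$.

\begin{prop}\label{expansion}
In case {\rm (a)}, $\Phi(o,w)$ is the sum of a convergent series for small $q$. In case {\rm (b)}, it is a convergent series, with bounds that
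are uniform in compact families. In both cases, for each $R$ there is a number $v_{R}$ such that $\val\Phi(o,w)\ge v_{R}$ for all $o\in O_{R}$ and
$w\in X$.
\end{prop}
\begin{proof}
Take a common depth $d$ for $\bz$ and $\by$, and graded complements to the spaces $C^{d}(W_{i})$ and $C^{d}(X_{j})$. From bases of these
complements and of $N'_{\le R}$ we obtain finitely many pairs $(o_{s},w_{s})$. We claim that for $o\in O_{R}$ and $w\in X$,
\begin{equation}\label{basic}
\Phi(o,w)=\sum_{s}c_{s}\Phi(o_{s},w_{s}),
\end{equation}
where each $c_{s}$ is a constant plus a small series.

We use induction on the total real weight of the factors other than $N'$. Suppose that one of these factors is $Y[\theta]u$, where $\theta$ is a
term of order $\le-d$ with values in $V_{(m)}\subset U$. If the factor sits at $z_{i}$, let $\tau_{0}=0$ and let $\sigma_{0}$ have polar part $\theta$ at
$z_{i}$ relative to $\cF^{\rm out}$. If it sits at $y_{j}$, let $\sigma_{0}=0$ and let $\tau_{0}$ have polar part $\theta$ at $y_{j}$ relative to
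$\cF_{m}(-d,\dots,-d;-1)$. In the first case the mismatch is $D_{+}\sigma_{0}$, which is small. In the second it is $D_{-}\tau_{0}$, which has
valuation $\ge m\ge1$. So $a$ and $b$ are small.

Apply \eqref{phi2} to the tensor in which $Y[\theta]u$ is replaced by $u$. The term $\theta$ contributes $\pm\Phi(o,w)$. All other terms at the
finite points have smaller degree than $\theta$. The terms of $\sigma$ at $\infty$ have degree $\ge0$, so they preserve $N'_{\le R}$. Hence every
other contribution is covered by the induction hypothesis, and its coefficient is constant or small. This proves \eqref{basic}.

By \eqref{phi1} and \eqref{basic}, the vector $(\Phi(o_{s},w_{s}))_{s}$ satisfies an equation as in Proposition \ref{ode}. All assertions now follow
from \eqref{basic}. In a compact family, the bounds on the $c_{s}$ are uniform by (F1), and their possible exponents depend only on $h$. In case (b),
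the terms of low exponent are continuous in the parameter and their exponents are weights of the fixed module $Q$. So the bounds given by
Proposition \ref{ode} are uniform.
\end{proof}

\begin{proof}[Proof of Part 1 of Theorem \ref{gluing}]
Let $\Phi$ be as in (b). Each $\phi_{q}(o,w)=\Phi(o,q^{-L(0)}w)$ is an analytic function on some interval $0<q<q_{0}$, which depends on $o$ and $w$.
By \eqref{phi1}, it satisfies the equation of parallel transport and the second identity in \eqref{ward}. By \eqref{phi2} and Part 2 of Proposition
\ref{sections}, the first identity in \eqref{ward} holds for given vectors, and for all sections with given bounds on weights and poles, once $q$ is small.

{\it Continuation to $q=1$.} Take a common depth as in Part 3 of Proposition \ref{sections}. By (F2), the reduction in the proof of Proposition
\ref{transport} can be made with sections that are holomorphic in a neighborhood of $0<q\le1$. Each resulting relation uses finitely many instances of
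\eqref{ward}, so it holds for our functions when $q$ is small. Thus finitely many of the functions with $o\in O_{R}$ solve a linear system with analytic
coefficients on $0<q\le1$, and the others are analytic combinations of these. So all of them continue analytically to $0<q\le1$. By (F2), every section
at a given $q$ extends along the whole interval. Hence the continuation is a family of intertwining maps related by parallel transport.

Now let $\psi$ and $\kappa$ vary in compact families, and fix $o$ and $w$. By Proposition \ref{expansion}, at some $t_{0}\ll0$ the finitely many functions
above are continuous in the parameter. By (F1), they solve, locally in $t$ and in the parameter, linear systems whose coefficients are holomorphic in $t$
and continuous in the parameter. So the continuation of $\Phi(o,w)$ is continuous and bounded, and holomorphic in $t$, on a connected complex neighborhood
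$\Delta$ of $[t_{0},0]$.

{\it Twisting by characters.} Let $\Xi$ be the compact group of all homomorphisms $\chi$ from the discrete group $\C$ to $U(1)$. Let $\chi$ act on $Q_{[r]}$ by
$\chi(r)$, and choose $\vartheta\in[0,2\pi]$ with $\chi(1)=e^{i\vartheta}$. By \eqref{scaling}, conjugation by $\chi e^{-i\vartheta L(0)}$ fixes the $L(k)$ and
sends $Y[\sigma]$ to $Y[\gamma\sigma]$, where
$$\gamma=\chi(-\alpha)e^{i\vartheta A}$$
on the generalized $\alpha$-eigenspace of $A$ in $V$. The function $\chi(-\alpha)e^{i\vartheta\alpha}$ is a character of $\C/\Z$, and the nilpotent part of $A$ is a
derivation of $V$. So $\gamma$ is an automorphism of $V$, and on each $V_{(m)}$ it is a polynomial in $h$. In Case (I), on each quotient of the filtrations, $h$ is
a normal operator whose eigenvalues have equal moduli. The same is then true of $\gamma$. Thus $\gamma\in G$ in both cases.

By \eqref{affine}, $\chi\kappa\,e^{-i\vartheta L(0)}$ is therefore an intertwining map for $e^{i\vartheta}\by$, with the trivialization at $\infty$ changed by $\gamma$.
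These maps form a compact family indexed by the pairs $(\chi,\vartheta)$.

{\it Absolute convergence.} Put $f_{r}(t)=\psi(o,e^{tL(0)}\pi_{r}\kappa(w))$, an entire function. By Proposition \ref{expansion}, we may choose $t_{0}$ so that
$|f_{r}(t)|\le Ce^{-\Re(r)}$ on a small disc around $t_{0}$. Apply the continuation argument to the family just constructed. It shows that
$F(t,\chi)=\sum_{r}\chi(r)f_{r}(t)$ continues to a bounded continuous function on $\Delta\times\Xi$, holomorphic in $t$. The identity
$$f_{r}(t)=\int_{\Xi}F(t,\chi)\overline{\chi(r)}\,d\chi$$
holds near $t_{0}$, and hence on $\Delta$. So the $f_{r}$ are uniformly bounded on $\Delta$. By the two-constants theorem, on each compact subset of $\Delta$ we have
$|f_{r}(t)|\le C'e^{-\delta\Re(r)}$ for some $\delta>0$. The number of exponents grows polynomially, so $\sum_{r}f_{r}$ converges absolutely and locally uniformly on
$\Delta$, to the continuation of $\Phi(o,w)$. At $t=0$ it is the series \eqref{composition}. All bounds are uniform in compact families.

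In particular, \eqref{composition} may be differentiated termwise with respect to the points. Together with $L(-1)\kappa=\kappa\sum_{j}L(-1)_{j}$, this shows that
composition commutes with parallel transport.
\end{proof}

\begin{proof}[Proof of Part 2 of Theorem \ref{gluing}]
If $\psi\circ\iota=0$, then the series (b) vanishes. So $\psi=0$, since the components of $\iota$ span $P$.

For surjectivity, let $\Phi$ be as in (a), and write
$$\Phi(o,w)=\sum_{r,k}\lambda_{r,k}(o)(w)\,q^{r}(\log q)^{k},\qquad\lambda_{r,k}(o)\in X^{*}.$$
Let $o\in O_{R}$, and let $(\sigma_{0},\tau_{0})$ be as in Proposition \ref{sections}, for any $m$. The coefficients of $o\cdot S^{\rm out}a$ lie in $O_{R}$. So
\eqref{phi2} and Proposition \ref{expansion} give
\begin{equation}\label{estimate}
\val\big(\Phi(o\cdot\sigma_{0},w)-\Phi(o,\tau_{0}\cdot w)\big)\ge\val\varepsilon+v_{R}\qquad\text{for all }w\in X.
\end{equation}

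We first show that $\lambda_{r,k}(o)$ lies in the space $\Lambda=P'$ from the proof of Theorem \ref{tensor}. Let $\tau$ be a $V_{(m)}$-valued section of $\by$ of degree $s$.
Then $q^{m-1}\tau_{\infty}(x/q)$ is a series of valuation $\ge s$ whose coefficients are local sections. Truncate it. Replace each remaining coefficient by a section of $\bz$
that agrees with it to high order at $0$ and has only terms of order $\le m-1$ at $\infty$. This is possible because $n\ge2$. We obtain $\sigma_{0}$ such that
$\val\sigma_{0}\ge s$, the coefficients of $o\cdot\sigma_{0}$ lie in $O_{R}$, and the mismatch of $(\sigma_{0},\tau)$ has valuation as large as we wish.

By \eqref{estimate}, $\lambda_{r,k}(o)\tau$ is thus a finite linear combination of functionals $\lambda_{r',k'}(o')$ with $o'\in O_{R}$ and $\Re(r')\le\Re(r)-s$. These vanish
when $\Re(r')<v_{R}$. Iterating, we see that $\lambda_{r,k}(o)$ kills $X^{R'}$ for $R'>\Re(r)-v_{R}$. So it lies in $\Lambda$.

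For fixed $r$ and $o$, the $\lambda_{r,k}(o)$ lie in one finite-dimensional space, and at each $w$ almost all of them vanish. So they vanish for large $k$. By \eqref{phi1},
$$\lambda_{r,k}(o)(\cL(0)-r)=(k+1)\lambda_{r,k+1}(o).$$
Hence $\lambda_{r,0}(o)\in\Lambda_{[r]}$. Define $\psi(o,\xi)=\langle\lambda_{r,0}(o),\xi\rangle$ for $\xi\in P_{[r]}$. Then $\Phi$ is the series (b) formed from $\psi$ and $\iota$.

It remains to prove \eqref{outer}. Its second identity follows from \eqref{phi1}. For the first, let $\sigma$ be a $V_{(m)}$-valued section of $\bz$. Truncate the series
$q^{1-m}\sigma_{c}(qy)$, and replace each remaining coefficient by a section of $\by$ that agrees with it up to large degree at $\infty$. Call the result $\tau_{0}$. As the
approximation improves, the valuation of the mismatch of $(\sigma,\tau_{0})$ tends to infinity. By \eqref{estimate}, the series
$$\Phi(o,\tau_{0}\cdot w)=\psi\big(o,q^{L(0)}Y[(\tau_{0})_{\infty}]\iota(w)\big)$$
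then tend coefficientwise to $\Phi(o\cdot\sigma,w)$. Since $P$ is lower bounded, they also tend to $\psi(o,Y[\sigma_{c}]q^{L(0)}\iota(w))$, by \eqref{scaling}. The components of
$\iota$ span $P$, so \eqref{outer} holds.

Thus $\psi$ is an intertwining map. Each matrix coefficient of the transports of $\psi\circ\iota$ and $\phi$ agrees for small $q$. Hence $\psi\circ\iota=\phi$.
\end{proof}

\begin{proof}[Proof of Part 3 of Theorem \ref{gluing}]
Fix a matrix coefficient. In both identities, the left side is $\sum_{s}\sum_{r}c_{r,s}$ and the right side is $\sum_{r}\sum_{s}c_{r,s}$. Here $r$ and $s$ run over the weights of the
targets of $\kappa$ and $\kappa'$.

Replace $\kappa'$ by $\chi\kappa'$ with $\chi\in\Xi$. As above, this gives a compact family, and composing it with $\kappa$ or with $\psi$ gives another one. By Part 1, the left side becomes
the absolutely convergent Fourier series $\sum_{s}\chi(s)\sum_{r}c_{r,s}$. The right side becomes $\sum_{r}\big(\sum_{s}\chi(s)c_{r,s}\big)$, in which both sums converge uniformly in $\chi$.
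It is therefore continuous, and its Fourier coefficient at $s$ is also $\sum_{r}c_{r,s}$. So the two functions on $\Xi$ are equal. Now put $\chi=1$.
\end{proof}

\section{Proof of the main theorem}

In this section, we derive the crossed tensor category from Theorem \ref{gluing}. The argument is that of representable multicategories \cite{He}.

Call a configuration {\it standard} if its points are real with $z_{1}>\cdots>z_{n}$, and all its trivializations are boundary values of one trivialization on the lower half-plane.
It is determined by its points and by $g_{1},\dots,g_{n}$, and it has $g_{\infty}=g_{1}\cdots g_{n}$. The possible points form a convex set. So parallel transport identifies the corresponding
spaces of intertwining maps with a single space $\cI(W_{1},\dots,W_{n};N)$. Using the point $0$, we have $\cI(W;N)=\Hom(W,N)$.

If $\bz$ and $\by$ are standard, so is $\bz\circ\by$. By Theorem \ref{gluing}, composition is therefore well defined on the spaces $\cI$ and is associative. Call an element of
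$\cI(W_{1},\dots,W_{n};P)$ {\it universal} if it has the property in Theorem \ref{tensor}. By Part 2 of Theorem \ref{gluing}, a composition of universal maps is universal.

\medskip
\noindent{\it Proof of Theorem \ref{main}.}
Let $W_{1}\boxtimes W_{2}$ be the target of a universal map for $(W_{1},W_{2})$. Transporting this map from $(1,0)$ to $(z,0)$ gives the $P(z)$-tensor product. This proves Part 1.

The intertwining operator attached to $\phi\in\cI(W_{1},W_{2};N)$, taken at $(1,0)$, is
$$\Y(w_{1},x)w_{2}=x^{L(0)}\phi(x^{-L(0)}w_{1}\otimes x^{-L(0)}w_{2}).$$
By \eqref{affine}, its values are the transports of $\phi$. A product of two such operators is a composition with $\bz=(z_{1},0)$ and $\by=(z_{2},0)$, inserted at $0$. An iterate is a composition with
$\bz=(z_{2},0)$ and $\by=(z_{1}-z_{2},0)$, inserted at $z_{2}$. In these two cases, \eqref{region} reads $|z_{1}|>|z_{2}|$ and $|z_{2}|>|z_{1}-z_{2}|$. For real $z_{1}>z_{2}>z_{1}-z_{2}>0$, both compositions belong
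to the standard configuration $(z_{1},z_{2},0)$. By Theorem \ref{gluing}, every intertwining map for this configuration is both a product and an iterate. Analytic continuation gives Part 2.

It remains to prove Part 3.

{\it Associativity.} Composing universal maps makes both $W_{1}\boxtimes(W_{2}\boxtimes W_{3})$ and $(W_{1}\boxtimes W_{2})\boxtimes W_{3}$ targets of universal maps for $(W_{1},W_{2},W_{3})$. The associativity isomorphism
is the unique isomorphism that carries one of these maps to the other. In the same way, each bracketing of four objects is the target of a universal map. By Part 3 of Theorem \ref{gluing}, this map does not depend on the
order in which the compositions are made. So each edge of the pentagon carries the universal map of one vertex to that of the next, and the pentagon commutes by uniqueness.

{\it Units.} Inserting $\one$ defines a map $\cI(\dots,V,\dots;N)\to\cI(\dots;N)$. It is compatible with transport and composition, since $L(-1)\one=0$. It is injective: apply \eqref{ward} to a section with polar part
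$v(x-z_{i})^{-1}$ at the point carrying $V$. For $\cI(V,W;N)$ it is also onto, because $Y_{W}(\cdot,z)\cdot$ is an intertwining map by \eqref{axioms} and \eqref{jacobi}. By transport the same holds for $\cI(W,V;N)$.

We obtain universal maps $\iota_{l}\in\cI(V,W;W)$ and $\iota_{r}\in\cI(W,V;W)$ that become the identity when $\one$ is inserted. They define the unit isomorphisms. For $\psi\in\cI(W_{1},W_{2};N)$, the two elements
$\psi\circ\iota_{l}$ and $\psi\circ\iota_{r}$ of $\cI(W_{1},V,W_{2};N)$ both become $\psi$ when $\one$ is inserted. So they are equal, which is the triangle axiom.

{\it The action of $G$.} For $\gamma\in G$, the spaces $\cI(W_{1},\dots,W_{n};N)$ and $\cI(\gamma W_{1},\dots,\gamma W_{n};\gamma N)$ consist of the same linear maps. This identification respects composition, transport and insertion of $\one$.
So $G$ acts on $\cC_{G}$ by tensor autoequivalences, and $\gamma$ sends $\cC_{g}$ to $\cC_{\gamma g\gamma^{-1}}$.

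{\it Braiding.} Start from a standard configuration and move $z_{2}$ to the right of $z_{1}$, passing above it. The result is standard except for the trivialization at the moved point. This is reached from the lower half-plane by
going clockwise around $z_{1}$, so the expansion of a section there is $g_{1}^{-1}$ times its standard expansion. Transport thus gives a natural $G$-equivariant bijection $\cI(W_{1},W_{2};N)\to\cI(g_{1}W_{2},W_{1};N)$, and hence an isomorphism
$$\mathcal{R}:W_{1}\boxtimes W_{2}\to(g_{1}W_{2})\boxtimes W_{1}.$$
Since composition commutes with transport, each side of a hexagon identity is the transport of intertwining maps with three inputs along a path. Moving a small cluster of two points over a third point is homotopic to moving the two
points over it one after the other. Likewise, moving a point over a small cluster of two is homotopic to moving it over each in turn. These two homotopies give the two crossed hexagon identities.

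{\it Twist.} By \eqref{scaling}, $\Theta_{W}=e^{2\pi iL(0)}$ is a module isomorphism $W\to gW$ for $W$ in $\cC_{g}$. It is natural and $G$-equivariant, and $\Theta_{V}=1$. By \eqref{affine} with $t=2\pi i$, a full counterclockwise turn transports
$\phi$ to $\Theta\phi(\Theta^{-1}\otimes\Theta^{-1})$. The inverse of this turn is the composite of two of the moves defining $\mathcal{R}$. Hence
$\Theta_{W_{1}\boxtimes W_{2}}=\mathcal{R}\mathcal{R}(\Theta_{W_{1}}\boxtimes\Theta_{W_{2}})$, with the targets identified by the action of $g_{1}g_{2}$. This completes the proof.
\hspace*{\fill}$\Box$

\medskip
Corollary \ref{C2} follows from Case (II) and Part 3 of Proposition \ref{cofinite}. For $G=\{1\}$, the $P(z)$-tensor products and the structure isomorphisms above are characterized by the same properties as in \cite{HLZ}. So we recover the
vertex tensor category of Theorem \ref{huang}.

\section{A counterexample for general groups}

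In this section, we prove Theorem \ref{counter}. Let $V$ be the universal affine vertex operator algebra of $\mathfrak{sl}_{2}$ at a level $k\notin\mathbb{Q}$. It is simple and isomorphic to its contragredient. Let $g_{1}$ and $g_{2}$ be the
automorphisms given by
$$\begin{pmatrix}1&1\\0&1\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1&0\\-2&1\end{pmatrix}.$$
They are unipotent. The product of the two matrices has trace $0$, so $h=g_{1}g_{2}$ has order $2$.

\begin{prop}\label{empty}
$\cC_{h}=0$.
\end{prop}
\begin{proof}
Choose a standard basis $e,H,f$ of $\mathfrak{sl}_{2}$ on which $h$ acts by $-1,1,-1$. On an $h$-twisted module, the modes $e_{a}$ and $f_{a}$ have $a\in\frac12+\Z$, and $[e_{a},f_{b}]=H_{a+b}+ak\delta_{a+b,0}$.

Suppose that $\cC_{h}$ has a nonzero object. Being finitely generated, it has a simple quotient $W$, which is again in $\cC_{h}$. Let $w\in W$ be an eigenvector of $L(0)$ and $H_{0}$ of minimal real weight, with $H_{0}w=\mu w$. Then $W$ is obtained
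from $w$ by applying negative modes of $e$, $H$ and $f$. Grade $W$ by the weight $s$ and the $H_{0}$-eigenvalue $c$, both measured from those of $w$. Then $|c|\le4s$ on $W$.

A term of order $\le-1$ with values in $V_{(m)}$, $m\ge1$, raises $s$ by at least $m$ and changes $c$ by at most $2m$. So $|c|<4s$ on $C_{1}(W)$. The vectors $e_{-1/2}^{j}w$ have $c=4s$, so the nonzero ones are linearly independent modulo $C_{1}(W)$.
Hence $e_{-1/2}^{j}w=0$ for some least $j\ge1$. From
$$f_{1/2}e_{-1/2}^{j}w=j(k/2-\mu-j+1)e_{-1/2}^{j-1}w$$
we obtain $k/2-\mu\in\N$. Interchanging $e$ and $f$ gives $k/2+\mu\in\N$. So $k\in\N$, a contradiction.
\end{proof}

\noindent{\it Proof of Theorem \ref{counter}.}
A unipotent element $g$ of $PSL_{2}(\C)$ acts on $V$ as $e^{2\pi iu_{0}}$, with $u\in V_{(1)}$ nilpotent. The construction of \cite{H2} gives a generalized $g$-twisted module structure on the space $V$. Its weight spaces are the $V_{(m)}$, since $u_{0}$ is locally
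nilpotent. Passing to a subquotient, we obtain a simple grading-restricted $g$-twisted module. Every such module is obtained from its lowest weight space by applying current modes of positive degree. For unipotent $g$ all orders are integers, so these modes have order
$\le-1$. Hence every such module lies in $\cC_{g}$.

Choose simple modules $W_{1}$ in $\cC_{g_{1}}$ and $W_{2}$ in $\cC_{g_{2}}$. The contragredient $W_{3}=W_{2}'$ is a simple grading-restricted $g_{2}^{-1}$-twisted module, so it lies in $\cC_{g_{2}^{-1}}$. Apply the skew-symmetry and contragredient isomorphisms of \cite{H3} and \cite{DH} to
$Y_{W_{2}}$. By the residue theorem, as in Remark \ref{duality}, this gives a nonzero element $\kappa$ of $\cI(W_{2},W_{3};V)$. Its components span $V$, since $V$ is simple. Skew-symmetry also gives a nonzero element $\psi$ of $\cI(W_{1},V;W_{1})$.

The product $\psi\circ\kappa$ is thus a nonzero series. On the other hand, every iterate on $W_{1}\otimes W_{2}\otimes W_{3}$ with intermediate module in $\cC_{G}$ is zero, by Proposition \ref{empty}. So associativity fails.

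Suppose that a tensor product on $\cC_{G}$ represents intertwining maps. Then $\kappa$ gives a surjection $W_{2}\boxtimes W_{3}\to V$, and composing it with $\psi$ shows that $W_{1}\boxtimes(W_{2}\boxtimes W_{3})\ne0$. But $W_{1}\boxtimes W_{2}=0$, so
$(W_{1}\boxtimes W_{2})\boxtimes W_{3}=0$. Hence there is no associativity isomorphism.
\hspace*{\fill}$\Box$

\begin{thebibliography}{CJORY}
\small

\bibitem[A]{A} T. Arakawa, A remark on the $C_{2}$-cofiniteness condition on vertex algebras, {\it Math. Z.} {\bf 270} (2012).

\bibitem[B]{B} B. Bakalov, Twisted logarithmic modules of vertex algebras, {\it Comm. Math. Phys.} {\bf 345} (2016).

\bibitem[CJORY]{CJORY} T. Creutzig, C. Jiang, F. Orosz Hunziker, D. Ridout and J. Yang, Tensor categories arising from the Virasoro algebra, {\it Adv. Math.} {\bf 380} (2021).

\bibitem[De]{De} P. Deligne, {\it \'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

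\bibitem[Du]{Du} J. Du, Branched covers of Riemann sphere and some identities for twisted intertwining operators in nonabelian orbifold CFT, arXiv:2612.04320.

\bibitem[DH]{DH} J. Du and Y.-Z. Huang, Twisted intertwining operators and tensor products of (generalized) twisted modules, arXiv:2501.15003.

\bibitem[GL]{GL} P. Gavrylenko and O. Lisovyy, Fredholm determinant and Nekrasov sum representations of isomonodromic tau functions, {\it Comm. Math. Phys.} {\bf 363} (2018).

\bibitem[GZ]{GZ} B. Gui and H. Zhang, Analytic conformal blocks of $C_{2}$-cofinite vertex operator algebras II: Convergence of sewing and higher genus pseudo-$q$-traces, arXiv:2411.07707.

\bibitem[He]{He} C. Hermida, Representable multicategories, {\it Adv. Math.} {\bf 151} (2000).

\bibitem[H1]{H1} Y.-Z. Huang, Differential equations and intertwining operators, {\it Commun. Contemp. Math.} {\bf 7} (2005).

\bibitem[H2]{H2} Y.-Z. Huang, Generalized twisted modules associated to general automorphisms of a vertex operator algebra, {\it Comm. Math. Phys.} {\bf 298} (2010).

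\bibitem[H3]{H3} Y.-Z. Huang, Intertwining operators among twisted modules associated to not-necessarily-commuting automorphisms, {\it J. Algebra} {\bf 493} (2018).

\bibitem[H4]{H4} Y.-Z. Huang, Representation theory of vertex operator algebras and orbifold conformal field theory, arXiv:2004.01172.

\bibitem[H5]{H5} Y.-Z. Huang, $C_{1}$-cofiniteness and vertex tensor categories, arXiv:2509.20737.

\bibitem[H6]{H6} Y.-Z. Huang, Cofiniteness and $P(z)$-tensor product bifunctors in orbifold theories associated to abelian but not-necessarily-finite groups, arXiv:2601.12834.

\bibitem[HLZ]{HLZ} Y.-Z. Huang, J. Lepowsky and L. Zhang, Logarithmic tensor category theory, I--VIII, arXiv:1012.4193, 1012.4196--4199, 1012.4202, 1110.1929, 1110.1931.

\bibitem[HY]{HY} Y.-Z. Huang and J. Yang, Associative algebras for (logarithmic) twisted modules for a vertex operator algebra, arXiv:1603.04367.

\bibitem[KL]{KL} D. Kazhdan and G. Lusztig, Tensor structures arising from affine Lie algebras, I, II, {\it J. Amer. Math. Soc.} {\bf 6} (1993).

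\bibitem[Mc]{Mc} R. McRae, Twisted modules and $G$-equivariantization in logarithmic conformal field theory, {\it Comm. Math. Phys.} {\bf 383} (2021).

\bibitem[MN]{MN} R. McRae and C. Negron, Cocompletions for non-abelian vertex tensor categories, arXiv:2606.07987.

\bibitem[MS]{MS} V. B. Mehta and C. S. Seshadri, Moduli of vector bundles on curves with parabolic structures, {\it Math. Ann.} {\bf 248} (1980).

\bibitem[Mi]{Mi} M. Miyamoto, $C_{1}$-cofiniteness and fusion products for vertex operator algebras, in {\it Conformal Field Theories and Tensor Categories}, Springer, 2014.

\bibitem[Mo]{Mo} Y. Moriwaki, Conformal blocks, parenthesized braid operad, and $c=1/2$ Virasoro vertex operator algebra, arXiv:2606.23076.

\bibitem[N]{N} W. Nahm, Quasi-rational fusion products, {\it Internat. J. Modern Phys. B} {\bf 8} (1994).

\bibitem[R]{R} A. Riesen, Associated varieties of finite-group orbifolds, arXiv:2611.03611.

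\bibitem[T1]{T1} D. Tan, $C_{n}$-cofinite twisted modules for $C_{2}$-cofinite vertex operator algebras, arXiv:2510.26657.

\bibitem[T2]{T2} D. Tan, Differential equations for twisted intertwining operators in abelian orbifold conformal field theory, arXiv:2611.16391.

\bibitem[TUY]{TUY} A. Tsuchiya, K. Ueno and Y. Yamada, Conformal field theory on universal family of stable curves with gauge symmetries, {\it Adv. Stud. Pure Math.} {\bf 19} (1989).

\bibitem[Tu]{Tu} V. Turaev, Homotopy field theory in dimension 3 and crossed group-categories, arXiv:math/0005291.

\bibitem[X]{X} S. Xu, $G$-crossed braided tensor categories of twisted modules, arXiv:2610.29130.

\end{thebibliography}

\end{document}
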